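\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}}{\hfill$\Box$\par\medskip}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\def\mbR{\mathbb{R}}
\def\mbZ{\mathbb{Z}}
\def\bOm{\bar{\Omega}}
\def\pOm{\partial\Omega}
\def\tm{\mathsf{t}}
\def\one{\mathbf{1}}

\begin{document}

\title[Euler flows with prescribed nested streamlines]{Nonexistence of Steady
Euler Flows with Prescribed Nested Streamlines in Domains with a Narrow Neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the problem, going back to Arnold and Moffatt, of
rearranging a plane stream function into a steady Euler flow by an area
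preserving diffeomorphism. We prove that this can be impossible even when the
stream function has no saddle, or no critical point at all. The reason is an
upper bound for the energy of every $H^1$ steady flow with nested streamlines,
which cannot hold in a domain with a narrow neck. As a consequence, there are
magnetic fields without null points which cannot relax with current bounded in
$L^2$. We also show that, for any given profiles of pressure and safety factor,
there are axisymmetric tori in which the Grad--Shafranov equation has no
solution with nested flux surfaces.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{SecIntro}

Steady Euler flows, or equivalently magnetostatic equilibria, with a prescribed
pattern of streamlines have been sought for a long time. Arnold proposed to
construct plane flows by minimizing the Dirichlet integral among the functions
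obtained from a given one by area preserving diffeomorphisms, see
\cite[Chapter II]{AK}. Moffatt \cite{M85} proposed to reach such flows by
magnetic relaxation, and argued in \cite{M86} that the volume inside each stream
surface of an axisymmetric flow can be prescribed at will. The corresponding
problem in plasma physics is to find an equilibrium with nested flux surfaces
and given rotational transform \cite{KK,GHS,LP}. Computations show that current
sheets form at saddles and on lines where the field vanishes \cite{Gr,ZHQB},
whereas fields without separatrices have been expected to have nonsingular
equilibria, see for example \cite{Gr}. In a round disk this expectation is
confirmed by symmetrization. Small deformations of suitable steady flows were
treated in \cite{WV,CDG}, and a local theory with prescribed vorticity
distribution was developed in \cite{CS}. The generic obstructions found in three
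dimensions \cite{EP} concern fields without first integrals, so they do not
apply in the plane.

Here we show that the absence of saddles does not guarantee existence. The
steady Euler equations with the slip condition are
\begin{equation}\label{Euler}
u\cdot\nabla u+\nabla p=0,\quad \Div u=0\quad\text{in }\Omega,
\qquad u\cdot\nu=0\quad\text{on }\pOm,
\end{equation}
where $\nu$ is the outer unit normal. Throughout, $\Omega$ is a bounded smooth
domain of one of three kinds:
\begin{enumerate}
\item[(a)] a simply connected domain in $\mbR^2$ with boundary $S_1$, in which
case $S_0=\emptyset$;
\item[(b)] a ring in $\mbR^2$ with inner boundary $S_0$ and outer boundary $S_1$;
\item[(c)] a periodic nozzle, i.e., the part of $(\mbR/L\mbZ)\times\mbR$ between
two disjoint noncontractible simple closed curves, with $S_0$ below $S_1$. The
walls need not be graphs.
\end{enumerate}
We write $u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ and
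$E(\psi)=\int_\Omega|\nabla\psi|^2dx$. A function $\psi\in H^2(\Omega)$ is called
\emph{steady} if $u$ solves \eqref{Euler} for some $p$.

A function $\psi\in C(\bOm)\cap H^1(\Omega)$ with values in $[0,1]$ is called
\emph{nested} if $\psi=j$ on $S_j$ ($j=0,1$), the subsets $\{\psi\leq t\}$ and
$\{\psi\geq t\}$ of $\bOm$ are connected for all $t\in(0,1)$, and
\begin{equation}\label{defT}
\int_\Omega f(\psi)\,dx=\int_0^1f(t)T(t)\,dt\quad\text{for all }f\in C([0,1])
\end{equation}
with a function $T$ lying between two positive constants. We call $T$ the
\emph{period function}. It is the time of one revolution along $\{\psi=t\}$, and
its primitive is Moffatt's signature. Up to an affine change of its values, a
smooth function which is constant on each wall is nested, with smooth $T$, if it
has exactly one critical point in $\bOm$, a nondegenerate one, in case (a), and no
critical point in $\bOm$ in cases (b) and (c). If $\psi_0$ is nested, then all
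members of the orbit
\[
\mathcal O(\psi_0)=\{\psi_0\circ\eta:\ \eta\text{ is an area preserving
diffeomorphism of }\bOm,\ \eta(S_j)=S_j\}
\]
are nested and have the same period function.

The data enter our estimates through two numbers. For absolutely continuous $T$
set
\[
V(T)=\int_0^1\frac{|T'|}{T}\,dt .
\]
Let $\kappa$ be the curvature of $\pOm$, positive for a disk, and let $h_\Omega$
be the harmonic function equal to $j$ on $S_j$. Set
\[
\tau=\int_{\pOm}|\kappa|\,ds,\qquad
\Lambda(\Omega)=\frac{|\pOm|^2}{|\Omega|}+\tau+E(h_\Omega).
\]
In case (a) we have $h_\Omega\equiv1$, and the last term is absent. The first
result is an a priori bound which needs neither smallness nor stability.

\begin{thm}\label{ThmEnergy}
Let $\psi\in H^2(\Omega)$ be nested and steady, with an absolutely continuous
period function $T$. Then
\begin{equation}\label{energybound}
E(\psi)\leq150\,e^{7V(T)}\Lambda(\Omega).
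\end{equation}
\end{thm}

The right hand side of \eqref{energybound} can stay bounded while a part of the
domain is pinched off. Let $\ell=|\Omega|^{1/2}$ in cases (a) and (b), and
$\ell=\min\{|\Omega|^{1/2},L\}$ in case (c). A \emph{$(\theta,\epsilon)$-neck} is
a simple arc $\Sigma\subset\bOm$ with end points on $S_1$ and diameter at most
$\epsilon\ell$, such that $\bOm\setminus\Sigma$ has two components, each of area
at least $\theta|\Omega|$.

\begin{thm}\label{ThmMain}
Let $\psi_0\in C^\infty(\bOm)$ be nested with an absolutely continuous period
function $T$. Suppose that $\Omega$ has a $(\theta,\epsilon)$-neck with
\begin{equation}\label{neckcond}
\log\frac1{4\epsilon}\geq1000\,\theta^{-2}e^{9V(T)}\Lambda(\Omega).
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item[1.] (Nonexistence) No nested function in $H^2(\Omega)$ with period function
$T$ is steady. In particular, $\mathcal O(\psi_0)$ contains no steady flow, and
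$E$ does not attain its infimum on $\mathcal O(\psi_0)$.
\item[2.] (Growth of the current) Let $(v,b)$ be a smooth solution, for all times
$\tm\geq0$, of the viscous nonresistive MHD system
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\partial_\tm v+v\cdot\nabla v-\Delta v+\nabla\Pi=b\cdot\nabla b,\quad
\Div v=0,\quad v|_{\pOm}=0,\\
&\partial_\tm b+v\cdot\nabla b=b\cdot\nabla v,\quad b|_{\tm=0}=\nabla^\perp\psi_0,
\end{aligned}
\right.
\end{equation}
with any initial velocity. Then
$\limsup_{\tm\to\infty}\|\curl b(\tm)\|_{L^2(\Omega)}=\infty$.
\end{enumerate}
\end{thm}

Explicit examples come from the Cassini ovals
\[
\Omega_\epsilon=\{z\in\mathbb C:\ |z^2-1|<1+\epsilon^2\},\qquad0<\epsilon\leq1,
\]
which are star-shaped and have analytic boundaries. Let $\Omega'_\epsilon$ be the
ring $\Omega_\epsilon\setminus\{|z-1|\leq1/4\}$, and let $\Omega''_\epsilon$ be
the $2\pi$-periodic nozzle onto which $z\mapsto i\log(z-1)$ maps
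$\Omega'_\epsilon$.

\begin{cor}\label{CorEx}
For every $V_0\geq0$ there is $\epsilon_0>0$ with the following property. Let
$\epsilon\leq\epsilon_0$, let $\Omega$ be $\Omega_\epsilon$, $\Omega'_\epsilon$
or $\Omega''_\epsilon$, and let $T\in C^\infty([0,1])$ be positive with
$\int_0^1T\,dt=|\Omega|$ and $V(T)\leq V_0$. Then $T$ is the period function of a
smooth nested $\psi_0$ which has a single, nondegenerate, critical point in the
first case and no critical point in the other two. Both conclusions of Theorem
\ref{ThmMain} hold for every such $\psi_0$.
\end{cor}

The argument extends to toroidal plasmas. Let $\Omega\subset\{|x|<2\}$ and
$R\geq4$, and regard $r=R+x_1$ and $x_2$ as the radial and vertical cylindrical
coordinates. An axisymmetric equilibrium with poloidal flux function $\psi$,
toroidal field $G(\psi)/r$, pressure $R^{-2}P(\psi)$ and safety factor
$Q(\psi)/2\pi$ satisfies
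\begin{equation}\label{GS}
\left\{
\begin{aligned}
&\Delta\psi-\frac{\partial_1\psi}{r}=-\frac{r^2}{R^2}P'(\psi)-(GG')(\psi)
&&\text{in }\Omega,\\
&G(t)\int_{\{\psi=t\}}\frac{ds}{r|\nabla\psi|}=Q(t)&&\text{for a.e. }t\in(0,1).
\end{aligned}
\right.
\end{equation}
Here $P$ and $Q$ are given, while $\psi$ and $G$ are unknown. The factor $R^{-2}$
is the usual ordering in which the pressure is comparable to the poloidal
magnetic pressure.

\begin{thm}\label{ThmGS}
Let $P,Q\in C^1([0,1])$ with $Q>0$. There are $R_0\geq4$ and $\epsilon_0>0$ such
that, if $R\geq R_0$, $\epsilon\leq\epsilon_0$ and $\Omega$ is $\Omega_\epsilon$
rotated by any angle about the origin, then \eqref{GS} has no solution with
$\psi\in H^2(\Omega)$ nested and $G\in H^1(0,1)$.
\end{thm}

We add two remarks on the scope of these results.

\begin{rmk}
{\rm The case $V_0=0$ is already of interest. It shows that an area preserving
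image of a rigid rotation in a disk, or of a uniform field in a straight channel,
may have no equilibrium with square integrable current. Drivas and Elgindi
\cite{DE} ask whether a simply connected domain carries at most one flow of
constant period, up to scaling. For small $\epsilon$, the oval $\Omega_\epsilon$
carries no such flow with nested streamlines. The elliptic flows
$\psi=x_1^2/\alpha^2+x_2^2/\beta^2$ have $V(T)=0$ and
$E(\psi)=\pi(\alpha/\beta+\beta/\alpha)$, so the linear dependence on $\Lambda$
in \eqref{energybound} is optimal.}
\end{rmk}

\begin{rmk}
{\rm All $H^1$ flows are excluded in Theorem \ref{ThmMain}, whether or not they
are stable or symmetric. Weaker solutions, such as flows with vortex sheets, are
not excluded. Theorem \ref{ThmGS} concerns axisymmetric equilibria only. The
existence problem in convex domains is not decided here.}
\end{rmk}

Our stream function formulation parallels the approach of Chen and Xie \cite{CX} to
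periodic nozzles, which builds on \cite{XX}. They treat the Bernoulli function as
an unknown function of $\psi$, fixed by a nonlocal condition, and compare the
flow with a potential flow when this function is nearly constant. In our problem
the nonlocal condition is \eqref{defT}, and it makes the oscillation of the
Bernoulli function at most \emph{linear} in the circulation. The Bernoulli
function is then nearly constant relative to the square of the speed wherever the
flow is fast. We show that this fast part is so close to being irrotational that
it cannot carry a large circulation.

Section \ref{SecStream} derives the equation for the stream function in the class
$H^2$. Section \ref{SecAnalysis} contains an identity for the pressure and two
estimates that follow from it. Theorems \ref{ThmEnergy} and \ref{ThmMain} and
Corollary \ref{CorEx} are proved in Section \ref{SecEuler}, and Theorem
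\ref{ThmGS} in Section \ref{SecGS}.

\section{Stream Function Formulation for Flows with Nested Streamlines}
\label{SecStream}

In this section and the next, $\psi\in H^2(\Omega)$ is nested. Set
\[
q=|\nabla\psi|,\qquad C_t=\{\psi=t\},\qquad
Y=-u\cdot\nabla u=\Delta\psi\,\nabla\psi-D^2\psi\,\nabla\psi .
\]
Then $|Y|\leq q|D^2\psi|$, and $q\in L^s(\Omega)$ for all $s<\infty$. Let
$\mathfrak n=1$ in cases (a) and (b), and $\mathfrak n=0$ in case (c), so that
$\int_{S_1}\kappa\,ds=2\pi\mathfrak n$.

\subsection{Structure of the Streamlines.}
We use the following theorem of Bourgain, Korobkov and Kristensen (Theorem 4.1
and Corollary 4.7 in the arXiv version of \cite{BKK}). If
$f\in W^{2,1}(\mbR^2)$, then almost every level set of $f$ is a finite disjoint
union of $C^1$ Jordan curves, $f$ is differentiable at each point of these
curves, and $\nabla f$ is continuous and nonzero along them. This applies to
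$\psi$ after an extension, and in case (c) after mapping $\Omega$ onto a ring.

\begin{lem}\label{LemCurves}
For a.e. $t\in(0,1)$, the set $C_t$ is a single $C^1$ Jordan curve and
\begin{equation}\label{turning}
\int_{C_t}\frac{\nabla\psi\cdot Y}{q^3}\,ds=2\pi\mathfrak n .
\end{equation}
Moreover, $q>0$ a.e. in $\Omega$, and
\begin{equation}\label{coarea}
\int_\Omega f\,dx=\int_0^1\int_{C_t}\frac fq\,ds\,dt\quad
\text{for }f\in L^1(\Omega),\qquad T(t)=\int_{C_t}\frac{ds}q\quad\text{a.e.}
\end{equation}
If $f\in W^{1,3/2}(\Omega)$, then for a.e. $t$ it agrees a.e. on $C_t$ with an
absolutely continuous function whose derivative in arclength is $u\cdot\nabla f/q$.
\end{lem}

\begin{pf}
For a.e. $t$, the set $C_t$ consists of $N\geq1$ disjoint Jordan curves in
$\Omega$. They cut $\bOm$ into $N+1$ pieces. On each piece $\psi-t$ has one sign,
and the sign changes across each curve because $\nabla\psi\neq0$ there. Hence
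$\{\psi\leq t\}$ and $\{\psi\geq t\}$ have $N+1$ components in total, and $N=1$.
By \eqref{defT}, preimages of null sets under $\psi$ are null. Thus $q>0$ a.e.,
and \eqref{coarea} follows from the coarea formula.

Let smooth functions $f_i$ converge to $f$ in $W^{1,3/2}(\Omega)$. Since
$q\in L^3(\Omega)$,
\[
\int_0^1\int_{C_t}\big(|f_i-f|+|\nabla f_i-\nabla f|\big)\,ds\,dt\to0 .
\]
Along a subsequence the inner integral tends to zero for a.e. $t$, which gives
the last assertion.

In particular, $u$ is absolutely continuous on a.e. $C_t$. The angle of the unit
tangent $u/q$ has derivative
$(-u_2,u_1)\cdot(u\cdot\nabla u)/q^3=\nabla\psi\cdot Y/q^3$. In cases (a) and (b)
the set $\{\psi<t\}$ lies inside $C_t$ and to the left of $u$, so the tangent
turns by $2\pi$. In case (c) the curve $C_t$ separates $S_0$ from $S_1$. It is
therefore noncontractible, and its total turning is zero. This proves
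\eqref{turning}.
\end{pf}

\subsection{The Bernoulli Function and the Circulation.}
Bernoulli's law for Sobolev solutions is known, see \cite{KPR}. We need it
together with the absolute continuity of the Bernoulli function, so a proof is
included.

\begin{prop}\label{PropBernoulli}
If $\psi$ is steady, then there is $B\in H^1(0,1)$ such that
\begin{equation}\label{Bernoulli}
p=B(\psi)-\frac{q^2}2,\qquad\Delta\psi=B'(\psi)\quad\text{a.e. in }\Omega.
\end{equation}
\end{prop}

\begin{pf}
We have $\nabla p=Y\in L^{3/2}(\Omega)$. Thus $H=p+q^2/2$ belongs to
$W^{1,3/2}(\Omega)$ and $\nabla H=\Delta\psi\nabla\psi$. By Lemma
\ref{LemCurves}, $H$ is constant on a.e. $C_t$, so $H=B(\psi)$ a.e. with
$B\in L^1(0,1)$.

Let $X=(0,x_2-c)$ with $c<\min_{\bOm}x_2$, and let
$\Phi(t)=\int_{C_t}X\cdot\nabla\psi/q\,ds$. Since $\Div X=1$, the number
$\Phi(t)$ is the area enclosed by $C_t$, or in case (c) the area between $C_t$
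and $\{x_2=c\}$. Hence $\Phi$ is Lipschitz and positive on $(0,1)$, and
$\Phi'=T$. For Lipschitz $f$ with compact support in $(0,1)$, \eqref{coarea}
gives
\[
\int_0^1B\,(f\Phi)'\,dt=\int_\Omega H\Div(f(\psi)X)\,dx
=-\int_0^1f(t)\int_{C_t}\Delta\psi\,\frac{X\cdot\nabla\psi}q\,ds\,dt .
\]
The inner integral is an integrable function of $t$. Therefore $B$ is locally
absolutely continuous. For a.e. $x$, the function $\psi$ is differentiable at $x$
and $B$ is differentiable at $\psi(x)$. It follows that
$\nabla H=B'(\psi)\nabla\psi$, and so $\Delta\psi=B'(\psi)$ a.e. Finally,
$\int_0^1|B'|^2T\,dt=\int_\Omega|\Delta\psi|^2dx<\infty$.
\end{pf}

Whether or not $\psi$ is steady, for a smooth positive weight $\sigma$ we define
the circulation $\Gamma(t)=\int_{C_t}\sigma q\,ds$. Multiply
$\Div(\sigma\nabla\psi)$ by $f(\psi)$ with $f\in C^1([0,1])$, integrate by parts,
and use \eqref{coarea}. This shows that $\Gamma$ has a nonnegative absolutely
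continuous representative on $[0,1]$, with
\begin{equation}\label{Gamma}
\Gamma'(t)=\int_{C_t}\frac{\Div(\sigma\nabla\psi)}q\,ds,\quad
\Gamma(1)=\int_{S_1}\sigma\partial_\nu\psi\,ds,\quad
\Gamma(0)=-\int_{S_0}\sigma\partial_\nu\psi\,ds .
\end{equation}

\section{Analysis of the Equation for Stream Function}\label{SecAnalysis}

Standard elliptic estimates are of no use for \eqref{Bernoulli}, for two reasons.
We have no bound on $B'$, and the constants must not deteriorate as the neck
closes. The estimates below involve only the oscillation of $B$ and the area,
perimeter and total curvature of the domain.

To cover \eqref{GS} as well, we allow an error in the equation. In this section
$B\in H^1(0,1)$ is arbitrary, and $p$ and $e$ are \emph{defined} by
\begin{equation}\label{defpe}
p=B(\psi)-\frac{q^2}2,\qquad e=\Delta\psi-B'(\psi).
\end{equation}
Since $T$ is bounded, $B'(\psi)\in L^2(\Omega)$, and the chain rule for $B(\psi)$
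follows by smoothing $B$. Hence $e\in L^2(\Omega)$, $p\in W^{1,3/2}(\Omega)$, and
\begin{equation}\label{gradp}
\nabla p=Y-e\nabla\psi .
\end{equation}
On $\pOm$, the function $p$ is understood as a trace.

\subsection{An Identity for the Pressure.}
For a steady flow, $\int|\nabla p|^2/q^2\,dx$ is the total curvature studied by
Gui, Xie and Xu \cite{GXX}, who determined how it is distributed over the flow
angles. We compute its distribution over the values of the pressure.

\begin{prop}\label{PropIdentity}
For $k\in\mbR$ let
\[
m(k)=\int_{\pOm}\kappa\,\big(\one_{\{p>k\}}-\one_{\{B(0)>k\}}\big)\,ds .
\]
Then for every bounded Borel function $\chi$,
\begin{equation}\label{identity}
\int_\Omega\chi(p)\frac{|\nabla p|^2+|Y|^2}{q^2}\,dx
=2\int_\mbR\chi(k)m(k)\,dk+\int_\Omega\chi(p)e^2\,dx .
\end{equation}
\end{prop}

\begin{pf}
The functions $|Y|/q$ and $|\nabla p|/q$ are in $L^2(\Omega)$, and
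$m\in L^1(\mbR)$ because $p\in L^1(\pOm)$. Both sides of \eqref{identity} are
thus integrals of $\chi$ against finite measures, and we may assume
$\chi\in C_0^\infty(\mbR)$. Let $\phi'=\chi$, and for $y$ in the range of $B$ and
$\xi\in\mbR^2$ put
\[
\mathcal A(y,\xi)=\frac{\phi(y)-\phi(y-|\xi|^2/2)}{|\xi|^2}
=\frac12\int_0^1\chi\Big(y-\frac{\lambda|\xi|^2}2\Big)d\lambda .
\]
The map $(y,\xi)\mapsto\mathcal A(y,\xi)\xi$ is smooth. For large $|\xi|$ it
equals $(\phi(y)-\phi(-\infty))\xi/|\xi|^2$. So its $\xi$-derivatives are bounded
and its $y$-derivative is $O((1+|\xi|)^{-1})$. With $A=\mathcal A(B(\psi),u)$ and
$W=Au$, it follows that $|\nabla W|\leq C(|\nabla u|+|B'(\psi)|)$. Thus
$W\in H^1(\Omega)$, and $W$ is tangent to $\pOm$.

Any two $H^1$ vector fields tangent to $\pOm$ satisfy
\[
\int_\Omega(\Div W\Div u-\partial_iW_j\partial_ju_i)\,dx
=\int_{\pOm}\kappa\,W\cdot u\,ds,
\]
where repeated indices are summed, cf. \cite[Section 3.1]{Gri}. For smooth fields
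this is the divergence theorem for $W\Div u-W\cdot\nabla u$, and the general case
follows by density. For our fields it reads
\begin{equation}\label{byparts}
\int_\Omega\big(2A\det Du+\nabla A\cdot Y\big)\,dx
=\int_{\pOm}\kappa\,\big(\phi(B(\psi))-\phi(p)\big)\,ds .
\end{equation}
As $Du$ is trace free, $(Du)^2=-(\det Du)I$, and hence
$Y\cdot\nabla q^2=2q^2\det Du$. Differentiating
$Aq^2=\phi(B(\psi))-\phi(p)$ in the direction $Y$ now gives
\[
2A\det Du+\nabla A\cdot Y
=(\phi\circ B)'(\psi)\frac{\nabla\psi\cdot Y}{q^2}
-\chi(p)\frac{\nabla p\cdot Y}{q^2}\quad\text{a.e.}
\]
By \eqref{turning} and \eqref{coarea}, the first term on the right has integral
\[
2\pi\mathfrak n\big(\phi(B(1))-\phi(B(0))\big)
=\int_{\pOm}\kappa\,\big(\phi(B(\psi))-\phi(B(0))\big)\,ds .
\]
Comparing with \eqref{byparts}, we obtain
\[
\int_\Omega\chi(p)\frac{\nabla p\cdot Y}{q^2}\,dx
=\int_{\pOm}\kappa\,\big(\phi(p)-\phi(B(0))\big)\,ds=\int_\mbR\chi\,m\,dk .
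\]
Since $2\nabla p\cdot Y=|\nabla p|^2+|Y|^2-e^2q^2$ by \eqref{gradp}, this is
\eqref{identity}.
\end{pf}

Let $B_*$ be the maximum of $B(\psi)$ on $\pOm$. Then $p\leq B_*$ on $\pOm$.
Since $\int_{\pOm}\kappa\,ds$ equals $2\pi$ or $0$, we have
\begin{equation}\label{mbounds}
|m(k)|\leq\tau\quad\text{for all }k,\qquad m(k)\leq0\quad\text{for }k\geq B_* .
\end{equation}

\subsection{Upper Bounds for the Pressure and the Circulation.}
The second inequality in \eqref{mbounds} gives a maximum principle.

\begin{lem}\label{LemMax}
If $e=0$, then $p\leq B_*$ a.e. in $\Omega$. If $\Omega\subset\mbR^2$ and
$|e|\leq\delta(1+q)$ with $\delta>0$, then
\[
p\leq B_*+12\,\delta|\Omega|^{1/2}(1+D_+)\quad\text{a.e.},\qquad
\text{where }D_+=\max B-B_* .
\]
\end{lem}

\begin{pf}
Let $k\geq B_*$ and $U_k=\{p>k\}$. The function $(p-k)_+$ has zero trace, and
\eqref{identity} with $\chi=\one_{(k,\infty)}$ gives
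\[
\int_{U_k}\frac{|\nabla p|^2}{q^2}\,dx\leq\int_{U_k}e^2\,dx .
\]
If $e=0$, then $(p-B_*)_+=0$. In the second case we use Stampacchia's iteration.
On $U_k$ we have $q^2\leq2D_+$, so the Cauchy--Schwarz inequality gives
$\int_{U_k}|\nabla p|\,dx\leq\gamma|U_k|$ with $\gamma=3\delta(1+D_+)$. By the
Sobolev inequality $\|f\|_{L^2(\mbR^2)}\leq\|\nabla f\|_{L^1(\mbR^2)}$,
\[
(l-k)|U_l|^{1/2}\leq\gamma|U_k|\quad\text{for }l>k\geq B_* .
\]
Put $k_0=B_*$ and $k_{i+1}=k_i+2\gamma|U_{k_i}|^{1/2}$. Then
$|U_{k_i}|^{1/2}\leq2^{-i}|\Omega|^{1/2}$ and
$k_i\leq B_*+4\gamma|\Omega|^{1/2}$ for all $i$, and the lemma follows.
\end{pf}

The first inequality in \eqref{mbounds} controls the vorticity of the fast part
of the flow.

\begin{prop}\label{PropCirc}
Let $a>0$ and $\delta\geq0$ satisfy $a^2\geq2\osc B$ and $|e|\leq\delta(a+q)$.
Then for every $h\in C^1(\bOm)$ with $|h|\leq1$,
\begin{equation}\label{circ}
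\Big|\int_\Omega h\Delta\psi\,dx\Big|
\leq\sqrt2\,a\big(|\pOm|+\|\nabla h\|_{L^1}\big)
+\big(2\tau^{1/2}+9\delta|\Omega|^{1/2}\big)E(\psi)^{1/2}.
\end{equation}
\end{prop}

\begin{pf}
Let $B_-=\min B$ and $w=(2(B_--p)_+)^{1/2}$. This is the speed which a potential
flow with Bernoulli constant $B_-$ has at pressure $p$. Set
\[
U=\{w>a\},\qquad Z=(w-a)_+\frac{\nabla\psi}q .
\]
From $q^2=2(B(\psi)-B_-)+2(B_--p)$ we get
\begin{equation}\label{qw}
w^2\leq q^2\leq w^2+a^2\leq2w^2\quad\text{in }U,\qquad
q^2\leq2a^2\quad\text{in }\Omega\setminus U .
\end{equation}
In particular, $|\nabla\psi-Z|\leq\sqrt2\,a$ in $\Omega$. The field $Z$ is a
Lipschitz function of $(B(\psi),\nabla\psi)$, so $Z\in W^{1,3/2}(\Omega)$.
Integrating $h\Div(\nabla\psi-Z)$ by parts yields
\begin{equation}\label{split}
\Big|\int_\Omega h\Delta\psi\,dx\Big|
\leq\sqrt2\,a\big(|\pOm|+\|\nabla h\|_{L^1}\big)+\int_U|\Div Z|\,dx .
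\end{equation}

In $U$ we have $\Div(\nabla\psi/q)=\nabla\psi\cdot Y/q^3$ and
$\nabla w=-\nabla p/w$. Together with \eqref{gradp}, these give
\[
\Div Z=-\Big(a+\frac{q^2-w^2}w\Big)\frac{\nabla\psi\cdot Y}{q^3}+\frac{eq}w .
\]
The terms of size $w$ in the bracket have cancelled, and \eqref{qw} shows that
\begin{equation}\label{divZ}
|\Div Z|\leq2a\frac{|Y|}{q^2}+\sqrt2\,|e|\quad\text{in }U.
\end{equation}
Take $\chi(k)=(2(B_--k))^{-2}$ for $k<B_--a^2/2$, and $\chi(k)=0$ otherwise. Then
$\chi(p)=w^{-4}\one_U$ and $\int_\mbR\chi\,dk=1/(2a^2)$. Since
$|e|\leq2\delta q\leq3\delta w$ in $U$, it follows from \eqref{identity} and
\eqref{mbounds} that
\[
\int_U\frac{|Y|^2}{w^4q^2}\,dx\leq\frac{\tau+9\delta^2|\Omega|}{a^2}.
\]
By the Cauchy--Schwarz inequality and $w^2/q\leq q$,
\[
2a\int_U\frac{|Y|}{q^2}\,dx
\leq\big(2\tau^{1/2}+6\delta|\Omega|^{1/2}\big)E(\psi)^{1/2},\qquad
\sqrt2\int_U|e|\,dx\leq3\delta|\Omega|^{1/2}E(\psi)^{1/2}.
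\]
These bounds, with \eqref{split} and \eqref{divZ}, prove \eqref{circ}.
\end{pf}

\section{Energy Bound and Nonexistence of the Euler Flows}\label{SecEuler}

We now bring in the period function, which ties the Bernoulli function to the
circulation.

\medskip
\begin{pf}[Proof of Theorem \ref{ThmEnergy}]
Write $V=V(T)$ and $\Lambda=\Lambda(\Omega)$. Let $B$ be given by Proposition
\ref{PropBernoulli}, so that $e=0$, and take $\sigma=1$ in \eqref{Gamma}. Then
$\Gamma'=TB'$. The function $K=\Gamma/T\geq0$ is the time average of $q^2$ along
$C_t$, and it satisfies
\begin{equation}\label{BK}
B'=K'+K\frac{T'}T .
\end{equation}
Choose $j\in\{0,1\}$ with $S_j\neq\emptyset$ and $B(j)=B_*$. Integrate the
inequality $p\leq B_*$ of Lemma \ref{LemMax} over $C_t$ against $ds/q$, and divide
by $T$. This gives $B(t)-B(j)\leq K(t)/2$ for a.e. $t$, and by continuity for all
$t$. In view of \eqref{BK},
\[
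K(t)\leq2K(j)+2\Big|\int_j^tK\frac{|T'|}T\,dt'\Big| .
\]
By Gronwall's inequality, $M:=\max K\leq2e^{2V}K(j)$. Put $N=M|\Omega|$. Since
$\int_0^1T\,dt=|\Omega|$, we have
\begin{equation}\label{Tbounds}
e^{-V}|\Omega|\leq T\leq e^V|\Omega| .
\end{equation}
Consequently
\begin{equation}\label{three}
E(\psi)=\int_0^1KT\,dt\leq N,\qquad N\leq2e^{3V}\Gamma(j),\qquad
\osc B\leq(1+V)M,
\end{equation}
where the last inequality comes from \eqref{BK}.

Since $\psi-h_\Omega\in H_0^1(\Omega)$, we have
$\int_\Omega\nabla h_\Omega\cdot\nabla\psi\,dx=E(h_\Omega)$. Hence
\[
\Gamma(1)=E(h_\Omega)+\int_\Omega h_\Omega\Delta\psi\,dx,\qquad
\Gamma(0)=E(h_\Omega)-\int_\Omega(1-h_\Omega)\Delta\psi\,dx .
\]
Apply Proposition \ref{PropCirc} with $\delta=0$ and $a^2=2(1+V)M$. Both $|\pOm|$
and $\|\nabla h_\Omega\|_{L^1}$ are at most $(|\Omega|\Lambda)^{1/2}$, so
\[
\Gamma(j)\leq\Lambda+6\big((1+V)N\Lambda\big)^{1/2}.
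\]
Combining this with \eqref{three}, we find
\[
N\leq2e^{3V}\Lambda+\frac N2+72(1+V)e^{6V}\Lambda .
\]
Therefore $E(\psi)\leq N\leq148\,e^{7V}\Lambda$.
\end{pf}

On the other hand, a definite amount of flux has to pass through the neck and
return. The length--area argument of Courant and Lebesgue turns this into a lower
bound for the energy.

\begin{lem}\label{LemNeck}
If $\Omega$ has a $(\theta,\epsilon)$-neck with $\epsilon<1/4$, then every nested
$\psi$ satisfies
\[
E(\psi)\geq\frac1{2\pi}\Big(\frac{\theta|\Omega|}{\|T\|_{L^\infty}}\Big)^2
\log\frac1{4\epsilon}.
\]
\end{lem}

\begin{pf}
Define $t$ by $1-t=\theta|\Omega|/(2\|T\|_{L^\infty})$. Then $3/4\leq t<1$,
because $\theta\leq1/2$, and $|\{\psi>t\}|\leq\theta|\Omega|/2$. The connected set
$\{\psi\leq t\}$ therefore meets both components of $\bOm\setminus\Sigma$, and so
it meets $\Sigma$. Its area is at least $3|\Omega|/4$, so it lies in no disk of
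radius $\ell/4$. The curve $S_1$ lies in no such disk either, since it surrounds
$\Omega$ or is noncontractible.

Let $x_*\in S_1$ be an end point of $\Sigma$. We have shown that each circle
$|x-x_*|=\rho$ with $\epsilon\ell<\rho<\ell/4$ meets both $\{\psi\leq t\}$ and
$S_1$. Extend $\psi$ by the constant $j$ across $S_j$. For a.e. such $\rho$,
\[
\int_{|x-x_*|=\rho}|\nabla\psi|^2ds
\geq\frac1{2\pi\rho}\Big(\int_{|x-x_*|=\rho}|\nabla\psi|\,ds\Big)^2
\geq\frac{2(1-t)^2}{\pi\rho}.
\]
Integration in $\rho$ completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem \ref{ThmMain}]
If $\psi\in H^2(\Omega)$ were nested and steady with period function $T$, then
Theorem \ref{ThmEnergy}, Lemma \ref{LemNeck} and \eqref{Tbounds} would give
\[
\log\frac1{4\epsilon}\leq300\pi\,\theta^{-2}e^{9V(T)}\Lambda(\Omega),
\]
contrary to \eqref{neckcond}. A minimizer $\psi$ of $E$ on $\mathcal O(\psi_0)$
would satisfy $\int_\Omega\Delta\psi\nabla\psi\cdot X\,dx=0$ for all divergence
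free $X\in C_0^\infty(\Omega)$, and would thus be steady. This proves the first
statement.

For a solution of \eqref{MHD} we have $b=\nabla^\perp\psi(\tm)$, where
$\partial_\tm\psi+v\cdot\nabla\psi=0$ and $\psi(0)=\psi_0$. Thus
$\psi(\tm)\in\mathcal O(\psi_0)$. The energy identity and Poincar\'e's inequality
give
\begin{equation}\label{vdecay}
\int_n^{n+1}\|v\|_{H^1}^2\,d\tm\to0\quad\text{as }n\to\infty .
\end{equation}
Suppose that $\curl b=\Delta\psi$ stays bounded in $L^2(\Omega)$. Then $\psi(\tm)$
stays bounded in $H^2(\Omega)$. Along a sequence of integers $n_i\to\infty$, the
functions $\psi(n_i)$ converge uniformly and in $H^1$ to some
$\psi_\infty\in H^2(\Omega)$. Since
$\|\partial_\tm\psi\|_{L^2}\leq\|v\|_{L^4}\|\nabla\psi\|_{L^4}$, it follows from
\eqref{vdecay} and interpolation that $\psi(n_i+\tm)\to\psi_\infty$ in $H^1$,
uniformly for $\tm\in[0,1]$. Test the momentum equation with
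$\zeta(\tm-n_i)X(x)$, where $\zeta\in C_0^\infty(0,1)$ has integral one and
$X\in C_0^\infty(\Omega)$ is divergence free. All terms containing $v$ tend to
zero, and therefore
\[
\int_\Omega(\nabla^\perp\psi_\infty\otimes\nabla^\perp\psi_\infty):\nabla X\,dx=0 .
\]
Hence $\psi_\infty$ is steady.

The boundary values and \eqref{defT} pass to the limit. After taking a further
subsequence, $\|\psi(n_i)-\psi_\infty\|_{L^\infty}\leq3^{-i}$. The compact
connected sets $\{\psi(n_i)\leq t+2\cdot3^{-i}\}$ then decrease to
$\{\psi_\infty\leq t\}$, which is thus connected. The same argument applies to
$\{\psi_\infty\geq t\}$. So $\psi_\infty$ is nested with period function $T$,
which contradicts the first statement.
\end{pf}

\begin{pf}[Proof of Corollary \ref{CorEx}]
The oval $\Omega_\epsilon$ lies in $\{|z|<\sqrt3\}$ and contains the two lobes of
$\{|z^2-1|<1\}$, each of area one. Its boundary is a quartic curve. By B\'ezout's
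theorem, this curve meets a line at most $4$ times and has at most $12$ points
with a given generic tangent direction. Crofton's formula therefore bounds
$|\pOm_\epsilon|$ uniformly, and the area formula for the tangent direction gives
$\tau\leq12\pi$. The segment $[-i\epsilon,i\epsilon]$ is a
$(1/2,2\epsilon)$-neck.

The ring $\Omega'_\epsilon$ contains $\{1/4<|z-1|<1/3\}$, so $E(h_\Omega)$ is at
most the capacity of this annulus. The map $z\mapsto i\log(z-1)$ is a fixed
conformal diffeomorphism on $\{1/4\leq|z-1|\leq3\}$, which contains all the rings.
Thus in all three families $\Lambda(\Omega)\leq C$ and there is a
$(1/C,C\epsilon)$-neck, with $C$ independent of $\epsilon$. Condition
\eqref{neckcond} follows for small $\epsilon$.

On a disk, a circular annulus or a straight nozzle of area $|\Omega|$, there is a
radial function, or a function of $x_2$, with period function $T$ and the
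required critical points. By \cite{DM}, this model domain is mapped onto $\Omega$
by an area preserving diffeomorphism, which produces $\psi_0$.
\end{pf}

\section{Nonexistence of the Toroidal Equilibria}\label{SecGS}

In \eqref{GS} the period function is not prescribed, so it has to be estimated
along with the energy. In this section $\Omega$ is a rotation of
$\Omega_\epsilon$ with $0<\epsilon\leq1$. Its area, perimeter and total curvature
were bounded in the proof of Corollary \ref{CorEx}. The letter $C$ denotes
constants depending only on $P$ and $Q$.

\begin{prop}\label{PropGS}
There is $R_0=R_0(P,Q)$ such that, for $R\geq R_0$, every solution of \eqref{GS}
with $\psi\in H^2(\Omega)$ nested and $G\in H^1(0,1)$ satisfies
$E(\psi)+\|T\|_{L^\infty}\leq C$.
\end{prop}

\begin{pf}
Let $\sigma=R/r$, so that $1/2\leq\sigma\leq2$ and $|\nabla\sigma|\leq4/R$. Set
\[
g=\frac GR,\qquad g_1=g(1),\qquad y=R^2(g_1-g),\qquad
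T_\sigma(t)=\int_{C_t}\frac\sigma q\,ds .
\]
The system \eqref{GS} becomes
\[
\Div(\sigma\nabla\psi)=-\sigma^{-1}P'(\psi)-\sigma R^2(gg')(\psi),\qquad
gT_\sigma=Q .
\]
In particular, $g>0$ on $[0,1]$. Let $\Gamma$ be the circulation with weight
$\sigma$, and put $K=\Gamma/Q$ and $M=1+\max K$. By \eqref{Gamma} and
\eqref{coarea},
\[
\Gamma'=Qy'+f,\qquad f=-P'\int_{C_t}\frac{ds}{\sigma q},\qquad
\|f\|_{L^1(0,1)}\leq C .
\]
Dividing by $Q$ and integrating from $t$ to $1$, we obtain
\begin{equation}\label{yK}
|y(t)-K(t)+K(1)|\leq C+C\int_t^1K\,dt',\qquad |y|\leq CM .
\end{equation}
Since $\int_0^1Q/g\,dt=\int_\Omega\sigma\,dx$, the function $g$ takes a value
$g_*\in[1/C,C]$. Hence
\begin{equation}\label{gosc}
|g-g_*|\leq CM/R^2\quad\text{on }[0,1].
\end{equation}

We apply Section \ref{SecAnalysis} with $B=-P-G^2/2$. Then $B_*=B(1)$ and
\begin{equation}\label{By}
B(t)-B(1)=P(1)-P(t)+\frac12\,y\,(g+g_1).
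\end{equation}
The error in \eqref{defpe} satisfies
\[
e=\frac{\partial_1\psi}r+(1-\sigma^{-2})P'(\psi),\qquad|e|\leq\frac CR(1+q).
\]
Where $y>0$ we have $g<g_1$, so \eqref{By} gives $D_+\leq C(1+Mg_1)$. Integrate
the bound of Lemma \ref{LemMax} over $C_t$ against $\sigma\,ds/q$ and divide by
$T_\sigma$. Since $\Gamma/T_\sigma=Kg$, the result is
\begin{equation}\label{ybound0}
y\,(g+g_1)\leq Kg+C+CMg_1/R\quad\text{on }[0,1].
\end{equation}
Put $\mu=1+\min\{1/g_1,R\}$. We claim that
\begin{equation}\label{ybound}
y\leq\frac K2+C\mu+\frac{CM}R .
\end{equation}
This is clear where $y\leq0$. If $1/g_1>R$, it follows from $y\leq R^2g_1<R$. In
the remaining case it follows from \eqref{ybound0}, because $g/(g+g_1)<1/2$ where
$y>0$. Now \eqref{yK}, \eqref{ybound} and Gronwall's inequality yield
\begin{equation}\label{Mbound}
M\leq C\Big(K(1)+\mu+\frac MR\Big).
\end{equation}

It remains to estimate $K(1)$. From \eqref{yK}, \eqref{gosc} and \eqref{By},
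\[
\osc B\leq C\Big(M+\frac{M^2}{R^2}\Big),\qquad
E(\psi)\leq2\int_0^1\Gamma\,dt\leq CM .
\]
Proposition \ref{PropCirc} with $h=\sigma/2$ and $a^2=1+2\osc B$ gives
\[
Q(1)K(1)=\int_\Omega(\sigma\Delta\psi+\nabla\sigma\cdot\nabla\psi)\,dx
\leq C\Big(M^{1/2}+\frac MR\Big).
\]
Insert this in \eqref{Mbound}. For large $R$ we get $M\leq C\mu$, and in
particular $M\leq CR$. After increasing $R_0$, \eqref{gosc} shows that
$g\geq g_*/2$ on $[0,1]$. Therefore $\mu\leq C$ and $M\leq C$. We conclude that
$E(\psi)\leq C$ and $T\leq2T_\sigma=2Q/g\leq C$.
\end{pf}

The domain $\Omega$ has a $(1/2,2\epsilon)$-neck. If $R\geq R_0$,
$\epsilon<1/8$ and \eqref{GS} has a solution, then Proposition \ref{PropGS} and
Lemma \ref{LemNeck} give $\log(1/(8\epsilon))\leq C$. This fails once $\epsilon$
is small enough, which proves Theorem \ref{ThmGS}.

\end{document}
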